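\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{theorem-non}{Theorem}
\newtheorem*{prop-non}{Proposition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem*{rmk-non}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rl}{\mathcal{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Coh}{\mathbf{Coh}^b}
\newcommand{\Sing}{\mathbf{Sing}}
\newcommand{\QCoh}{\mathbf{QCoh}}
\newcommand{\Phimi}{\Phi^{\mathrm{mi}}_{(X,s)}}
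\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}

\title{A short proof of the comparison between categories of singularities and monodromy-invariant vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of M.~Pippi identifies the $\ell$-adic realization of the dg category of singularities of a divisor in a regular scheme with a sheaf of monodromy-invariant vanishing cycles. We give a short proof, which includes the algebra and module structures. Restriction to the divisor and direct image from it generate an action of a ring of $2\times2$ matrices, and the theorem comes from an extension between two simple modules over this ring.
\end{abstract}

\tableofcontents

\section{Introduction}

The category of singularities of a hypersurface remembers the cohomology of its vanishing cycles. In characteristic zero, this emerged from work of T.~Dyckerhoff \cite{dy}, A.~Preygel \cite{pr} and A.~Efimov \cite{ef}. An $\ell$-adic version is due to A.~Blanc, M.~Robalo, B.~To\"en and G.~Vezzosi \cite{brtv}. They attach to each dg category a module over $\Lambda=\Q_\ell(\beta)$, its $\ell$-adic realization. For the category of singularities of the special fiber of a regular degeneration over a strictly henselian trait, they obtain the inertia-invariant vanishing cohomology.

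M.~Pippi replaced the uniformizer of the trait by a section of an arbitrary line bundle. His main result \cite[Theorem 5.2.2]{pi} is the following; the notation and standing conventions are recalled in \S\ref{prelim} and \S\ref{vanishing}.

\begin{theorem-non}[\ref{main}]
Let $X$ be a regular scheme and $s$ a regular section of a line bundle $L$, with zero locus $i:X_0\to X$. Let $j_0$ be the inclusion of the complement of the zero section in the total space of $L$. There is an equivalence of commutative algebras
\[
i^*\Rl(\Sing(X,0))\simeq i^*s^*j_{0*}\Lambda ,
\]
and an equivalence of modules over this algebra
\[
i^*\Rl(\Sing(X,s))\simeq\Phimi(\Lambda)[-1].
\]
\end{theorem-non}

The proof in \cite{pi} follows the plan of \cite{brtv} and computes the two sides separately. On one side it finds the cofiber of $1-[L^\vee]$. On the other it finds, by absolute purity, the cofiber of $c_1(L)$. It matches these by means of the Chern character and the formal group law, and then compares two morphisms out of them. The compatibility of these steps with the module structures is asserted at the end.

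We shall obtain both sides from one object. The functors $a=i^*$ and $b=i_*$ go back and forth between $\Perf(X)$ and $\Coh(X_0)$. In K-theory both composites are multiplication by $x=1-t$, where $t=[L^\vee]$. We show that the sum $N$ of the realizations of these two categories is a module over the ordinary ring
\[
W=\begin{pmatrix}ke_0&ka\\ kb&ke_1\end{pmatrix},\qquad k=\Q[t^{\pm1}],\qquad ab=xe_0,\quad ba=xe_1 .
\]
The ring $W/x$ has two simple right modules $S_0$ and $S_1$, and the two-dimensional module $e_1W/x$ is an extension of $S_1$ by $S_0$. Tensoring with $N$ and restricting to $X_0$ gives the following dictionary.
\begin{center}
\begin{tabular}{c|l}
$S_0$ & the realization of the category of singularities\\
$e_1W/x$ & the cohomology of the punctured line bundle\\
$S_1$ & the cohomology of $X\smallsetminus X_0$ near $X_0$
\end{tabular}
\end{center}
The extension thus becomes the fiber sequence that defines $\Phimi(\Lambda)[-1]$. Since it is an extension of $k/x$-modules, the statement about modules is proved at the same time. The comparison needs no purity theorem, no Chern classes and no Koszul duality, and it never compares two null-homotopies.

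\begin{rmk-non}
Computing the realization of a category of singularities by localization and d\'evissage is the method of \cite{brtv,pi}. Topological analogues appear in \cite{bd,pt}. Categories of bimodules under convolution are studied in general in \cite{bnp}, and are applied to vanishing cycles in \cite{tv,bp}. The stack $[\mathbb A^1/\Gm]$ is used as a base for vanishing cycles in \cite[\S7]{pi} and \cite{cp}. A pair of arrows $a,b$ is the familiar quiver description of perverse sheaves on a disk \cite{be}, whose categorical version is a spherical adjunction \cite{ks}. Our extension is the exact sequence attached to a matrix factorization, as in \cite{ei}. What we add is the action of the ordinary ring $W$ and the resulting proof.
\end{rmk-non}

\section{Preliminaries and notation}\label{prelim}

\subsection{Conventions}
\begin{itemize}
\item Functors, tensor products and fiber products are derived. Algebras, modules and their morphisms are homotopy coherent. Dg categories are taken up to Morita equivalence, and $\HK$ is homotopy invariant K-theory.
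\item As in \cite[\S2]{pi}, $X$ is separated and of finite type over a strictly local noetherian scheme $T$. As in \cite{brtv}, the prime $\ell$ is invertible on $T$ (see \S\ref{base}).
\item We use the same ind-constructible $\ell$-adic sheaves as \cite{brtv,pi}, with their six operations. On any scheme, $\Lambda$ is the commutative algebra $\bigoplus_{n\in\Z}\Q_\ell(n)[2n]$ and $\Gamma$ is the spectrum of global sections.
\item $X$ is regular and $s$ is a regular section of a line bundle $L$; the latter is the Tor-independence hypothesis of \cite{pi}. We write $i:X_0\to X$ for the zero locus and $j:U\to X$ for its complement.
\item $q:V\to X$ is the total space of $L$, with zero section $i_0$ and complement $j_0:V^\circ\to V$. We put $\pi=qj_0$, and $s_U:U\to V^\circ$ is the restriction of $s$.
\item $\Omega_X=X\times_VX$ is the derived zero locus of the section $0$. Its structure sheaf is $\Oc_X\oplus L^\vee[1]$.
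\item $\Coh(Y)_Z$ and $\Perf(Y)_Z$ denote the complexes supported on $Z$, and $\Sing(Y)=\Coh(Y)/\Perf(Y)$.
\end{itemize}

\subsection{The $\ell$-adic realization of dg categories}

The realization $\Rl=\Rl^{\ell,\vee}_X$ sends a $\Perf(X)$-linear dg category $\Cc$ to a $\Lambda$-module on $X$. It is the $\ell$-adic realization of the motivic spectrum $X'\mapsto\HK(\Perf(X')\otimes_X\Cc)$, where $X'$ runs over smooth $X$-schemes. We use the following foundational properties; see \cite[\S3]{brtv}, \cite[\S7.2]{cd} and \cite[\S\S2.2--2.3]{tv}.
\begin{itemize}
\item[(R1)] $\Rl$ is lax symmetric monoidal and sends exact sequences to fiber sequences. It inverts every functor that induces an equivalence on $\HK(\Perf(X')\otimes_X-)$ for all smooth $X'$.
\item[(R2)] For $f:Y\to X$ separated of finite type, $\Rl(\Perf(Y))\simeq f_*\Lambda$ as commutative algebras, naturally in $Y$.
\item[(R3)] There is a lax symmetric monoidal transformation $\HK(\Cc)\to\Gamma(X,\Rl(\Cc))$. For $\Cc=\Perf(X)$ it is the usual morphism of commutative ring spectra $\HK(X)\to\Gamma(X,\Lambda)$, which commutes with pullback along arbitrary morphisms of finite-dimensional noetherian $\Z[1/\ell]$-schemes.
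\end{itemize}

The next lemma is standard (compare \cite[\S3]{brtv}); we recall why it holds.

\begin{lmm}\label{devissage}
The functor $\Rl$ inverts:
\begin{enumerate}
\item the direct image $\Coh(Z)\to\Coh(Y)_Z$, for each of the closed immersions $Z\to Y$ given by $X_0\to X$, $X\to V$ and $X\to\Omega_X$;
\item the pullbacks $\Perf(X)\to\Perf(V)$ and $\Perf(X)\to\Perf(\Omega_X)$.
\end{enumerate}
\end{lmm}
\begin{proof}
(1) Tensoring with $\Perf(X')$, for $X'$ smooth over $X$, replaces $Z$ and $Y$ by their base changes to $X'$ \cite[Proposition B.4.1]{pr}. (The comparison functor is fully faithful by flat base change, and its image generates because the diagonal of $X'$ over $X$ is perfect.) The resulting categories have bounded t-structures with noetherian hearts, so their non-connective K-theory is Quillen's K-theory of the heart \cite{ba,agh}. By Quillen's d\'evissage \cite[\S5]{qu2}, the direct image is an equivalence on K-theory. This also holds for each $X'\times\mathbb A^n$, hence it holds for $\HK$.

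(2) Rescaling $L^\vee$ gives an $\mathbb A^1$-homotopy, over $X$, from the identity of $V$ or $\Omega_X$ to the morphism that factors through $X$.
\end{proof}

\subsection{Dg categories of singularities}\label{convolution}

A complex on the derived zero locus of a section $\sigma$ of $L$ is a complex $E$ on $X$ with a square-zero operator $h:L^\vee\otimes E\to E[-1]$ such that $[d,h]=\sigma$. The \emph{convolution} of two such complexes, for sections $\sigma$ and $\sigma'$, is
\begin{equation}\label{conv}
(E\otimes E',\ h\otimes1+1\otimes h'),
\end{equation}
a complex on the zero locus of $\sigma+\sigma'$. This makes $\Coh(\Omega_X)$ a symmetric monoidal category, with unit $\Oc_X$, acting on $\Coh(X_0)$. Since $X$ is regular, the commutative algebra $\Sing(X,0)$ and the module $\Sing(X,s)$ of \cite[\S3.2]{pi} are the quotients $\Sing(\Omega_X)$ and $\Sing(X_0)$, with the induced structures.

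\section{The universal twisted LG model}\label{universal}

Let $\Theta=[\mathbb A^1_\Z/\Gm]$, with closed substack $\Theta_0=B\Gm$ and open complement $\Theta^\circ=\Spec\Z$. Put $\Omega=\Theta_0\times_\Theta\Theta_0$. Complexes on $\Theta$, $\Theta_0$ and $\Omega$ are graded modules over $\Z[\tau]$, $\Z$ and the exterior algebra $\Z[\epsilon]$, respectively. Here $\tau$ and $\epsilon$ have weight $1$, and cohomological degrees $0$ and $-1$. We write $\langle n\rangle$ for the twist that raises weights by $n$. Formula \eqref{conv}, with $\epsilon$ in place of $h$, makes $\Coh(\Omega)$ and $\Sing(\Omega)$ symmetric monoidal.

The pair $(L,s)$ is a morphism $X\to\Theta$, which pulls $\tau:\Oc\langle1\rangle\to\Oc$ back to $s:L^\vee\to\Oc_X$. Base change along the composite $X\to\Theta\to B\Gm$ turns $\Theta,\Theta^\circ,\Omega$ into $V,V^\circ,\Omega_X$. Put $\Gc=\Perf(B\Gm)$. For a $\Gc$-linear dg category $\Cc$, put $\Cc_X=\Cc\otimes_\Gc\Perf(X)$.

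\subsection{Reduction to ordinary rings}

\begin{lmm}\label{discrete}
The morphism of commutative ring spectra $\HK(\Z)\to\Gamma(X,\Lambda)$ factors through the rank $\HK(\Z)\to\Q$.
\end{lmm}
\begin{proof}
The scheme $T$ maps to $T_p=\Spec\Z_{(p)}^{\mathrm{sh}}$ for some prime $p\neq\ell$. Indeed, if the residue characteristic of $T$ is positive, take it for $p$ and use the functoriality of strict henselization. Otherwise $T$ is a $\overline\Q$-scheme by Hensel's lemma, and any $p\ne\ell$ will do. By (R3) we have morphisms of commutative $\HK(\Z)$-algebras
\[
\Q\simeq\HK(\mathbb F_p)\otimes\Q\longrightarrow\Gamma(\Spec\overline{\mathbb F}_p,\Lambda)\xleftarrow{\ \sim\ }\Gamma(T_p,\Lambda)\longrightarrow\Gamma(X,\Lambda).
\]
The first equivalence is Quillen's theorem that $K_n(\mathbb F_p)$ is finite for $n>0$ \cite{qu1}. The second holds because $T_p$ is strictly local.
\end{proof}

\begin{construction}\label{kappa}
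Fix such a factorization. For a $\Gc$-linear dg category $\Cc$, set
\[
\kappa(\Cc)=\HK(\Cc)\otimes_{\HK(\Z)}\Q,\qquad k=\kappa(\Gc).
\]
Then $\kappa$ is a lax symmetric monoidal functor to $k$-modules, and it sends exact sequences to fiber sequences. By Lemma \ref{discrete}, the transformation $\HK(\Cc)\to\HK(\Cc_X)\to\Gamma(X,\Rl(\Cc_X))$ extends to $\kappa(\Cc)$. In particular $\Lambda$ is a commutative $k$-algebra. By adjunction we get a lax symmetric monoidal transformation
\[
c:\kappa(\Cc)\otimes_k\Lambda\longrightarrow\Rl(\Cc_X).
\]
\end{construction}

\begin{lmm}\label{free}
We have $k=\Q[t^{\pm1}]$, with $t=[\Z\langle1\rangle]$. For each of the pairs $(\Cc,E)$ below, $\kappa(\Cc)$ is the free $k$-module on $[E]$:
\[
(\Perf(\Theta)_{\Theta_0},\Z),\quad(\Perf(\Theta),\Z[\tau]),\quad(\Perf(\Omega),\Z[\epsilon]),\quad(\Coh(\Omega),\Z).
\]
\end{lmm}
\begin{proof}
In each case, and for $(\Gc,\Z)$, the twists $E\langle n\rangle$ generate $\Cc$. The graded endomorphism complex of $E$ is $\Z$ in weight zero, and its other weights all have the same sign. So the $E\langle n\rangle$ form a full exceptional collection. As $\HK$ is additive and commutes with filtered colimits, $\HK(\Cc)$ is the free $\HK(\Z)$-module on their classes.
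\end{proof}

Put $x=1-t$, and let $A=(k/x)\otimes_k\Lambda$, a commutative algebra on $X$.

\begin{prop}\label{algebras}
Both $\kappa(\Sing(\Omega))$ and $\kappa(\Perf(\Theta^\circ))$ are the ordinary commutative $k$-algebra $k/x$. The transformation $c$ induces equivalences of commutative algebras
\[
\Rl(\Sing(X,0))\xleftarrow{\ \sim\ }A\xrightarrow{\ \sim\ }\Rl(\Perf(V^\circ))=\pi_*\Lambda .
\]
\end{prop}
\begin{proof}
Consider the exact sequences
\[
\Perf(\Omega)\to\Coh(\Omega)\to\Sing(\Omega),\qquad
\Perf(\Theta)_{\Theta_0}\to\Perf(\Theta)\to\Perf(\Theta^\circ).
\]
We have $[\Z[\epsilon]]=x[\Z]$ on $\Omega$ and $[\Z]=x[\Z[\tau]]$ on $\Theta$. By Lemma \ref{free}, $\kappa$ therefore sends the first arrow of each sequence to $x:k\to k$. This proves the first claim.

Base change maps these sequences to the corresponding ones for $\Omega_X$ and $V$, and it is symmetric monoidal on their last terms. By Lemma \ref{devissage}, the first two terms of the new sequences realize to free $\Lambda$-modules on the images of the generators $E$. So $c$ induces an equivalence on the first two terms, and hence on the third.
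\end{proof}

\subsection{A category of matrices}

\begin{construction}
Consider the algebras $\Oc_0=\Z[\tau]/\tau$ and $\Oc_1=\Z[\tau]$ in $\QCoh(\Theta)$. They pull back to $\Oc_{X_0}$ and $\Oc_X$. Bimodules over $\Oc_0\times\Oc_1$ in $\QCoh(\Theta)$ form a monoidal category under the relative tensor product. It acts $\QCoh(X)$-linearly on left modules over $\Oc_{X_0}\times\Oc_X$. The bounded coherent bimodules and modules form the categories
\[
\Wc=\begin{pmatrix}\Coh(\Omega)&\Perf(\Theta_0)\\ \Perf(\Theta_0)&\Perf(\Theta)\end{pmatrix},
\qquad
\Nc=\begin{pmatrix}\Coh(X_0)\\ \Perf(X)\end{pmatrix},
\]
each being the product of its entries. The entries of $\Wc$ are generated by the twists of four objects $\left(\begin{smallmatrix}e_0&a\\ b&e_1\end{smallmatrix}\right)$. Here $e_n$ is the diagonal bimodule $\Oc_n$. The objects $a$ and $b$ are $\Oc_0$, regarded as an $(\Oc_0,\Oc_1)$-bimodule and as an $(\Oc_1,\Oc_0)$-bimodule, respectively.

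The $e_n$ act as the two projections, $a$ acts as $i^*$, and $b$ acts as $i_*$. Moreover
\begin{equation}\label{products}
ab=\Oc_\Omega\in\Coh(\Omega),\qquad ba=\Oc_{\Theta_0}\in\Perf(\Theta).
\end{equation}
In particular, the product and the action preserve bounded coherent objects. Thus $\Wc$ is a $\Gc$-linear monoidal dg category, and $\Wc_X$ acts on $\Nc$.
\end{construction}

\begin{lmm}\label{quotients}
There are $\Gc$-linear monoidal functors $\Wc\to\Sing(\Omega)$ and $\Wc\to\Perf(\Theta^\circ)$, and exact sequences of $\Wc_X$-modules
\[
\Nc_0=\begin{pmatrix}\Perf(X_0)\\ \Perf(X)\end{pmatrix}\to\Nc\to\Sing(X,s),
\qquad
\Nc_1=\begin{pmatrix}\Coh(X_0)\\ \Perf(X)_{X_0}\end{pmatrix}\to\Nc\to\Perf(U).
\]
The action on $\Sing(X,s)$ is through $\Sing(\Omega)\to\Sing(X,0)$. The action on $\Perf(U)$ is through $\Perf(\Theta^\circ)\to\Perf(V^\circ)\xrightarrow{s_U^*}\Perf(U)$.
\end{lmm}
\begin{proof}
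For the second sequence, restrict over $\Theta^\circ$, where $\Oc_0$ vanishes.

For the first, let $\mathcal I\subset\Wc$ be obtained by replacing the corner $\Coh(\Omega)$ with $\Perf(\Omega)$. It is generated by the twists of $e_1,a,b,ab$. On generators one sees that $\mathcal I$ is a two-sided ideal, that $\Wc$ preserves $\Nc_0$, and that $\mathcal I$ sends $\Nc$ into $\Nc_0$. Hence $\Wc/\mathcal I=\Sing(\Omega)$ acts on $\Nc/\Nc_0=\Sing(X_0)$.

It remains to check that the product and the action of the corner are given by convolution. Resolve $\Oc_0$ by the Koszul algebra $D=\Z[\tau,h]$, with $dh=\tau$. The morphism $\Z[\epsilon]\to D\otimes_{\Z[\tau]}D$, $\epsilon\mapsto h\otimes1-1\otimes h$, is a quasi-isomorphism. It identifies a $\Z[\epsilon]$-module $F$ with the bimodule $F\otimes D$, on which $h$ acts as $1\otimes h$ on the right and as $\epsilon\otimes1+1\otimes h$ on the left. For a left $D$-module $E$, the canonical isomorphism $(F\otimes D)\otimes_DE=F\otimes E$ is associative and unital, and $h$ acts on the result as $\epsilon\otimes1+1\otimes h$. This is \eqref{conv}.
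\end{proof}

By Lemma \ref{free} and \eqref{products}, $W=\kappa(\Wc)$ is an ordinary $k$-algebra, namely the one in the introduction: it has basis $e_0,a,b,e_1$, with $ab=xe_0$ and $ba=xe_1$. The two functors of Lemma \ref{quotients} induce $k$-algebra homomorphisms
\[
\chi_0,\chi_1:W\to k/x ,
\]
where $\chi_n$ sends $e_n$ to $1$ and the other basis elements to $0$. Let $S_n$ be $k/x$, regarded as a right $W$-module through $\chi_n$. Since $e_0W=ke_0\oplus ka$ and $e_1W=kb\oplus ke_1$, we have exact sequences of right $W$-modules
\begin{equation}\label{resolutions}
0\to e_1W\xrightarrow{\,a\,}e_0W\to S_0\to0,
\qquad
0\to e_0W\xrightarrow{\,b\,}e_1W\to S_1\to0 .
\end{equation}
We also have an exact sequence of right modules over the ordinary ring $W/x=(k/x)\otimes_kW$:
\begin{equation}\label{extension}
0\to S_0\xrightarrow{\,1\mapsto b\,}e_1W/x\xrightarrow{\,e_1\mapsto1\,}S_1\to0 .
\end{equation}

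\section{Monodromy-invariant vanishing cycles}\label{vanishing}

\subsection{The specialization morphism}

\begin{defn}[{\cite[\S5.1]{pi}}]
The base change morphism $s^*j_{0*}\Lambda\to j_*\Lambda$ is a morphism of commutative algebras on $X$. Let
\[
sp:i^*s^*j_{0*}\Lambda\to i^*j_*\Lambda
\]
be its restriction to $X_0$. The sheaf of \emph{monodromy-invariant vanishing cycles} $\Phimi(\Lambda)$ is the cofiber of $sp$ in $i^*s^*j_{0*}\Lambda$-modules.
\end{defn}

\begin{lmm}\label{contraction}
There is an equivalence of commutative algebras $i^*\pi_*\Lambda\simeq i^*s^*j_{0*}\Lambda$, under which $sp$ is the restriction to $X_0$ of the pullback $s_U^*:\pi_*\Lambda\to j_*\Lambda$.
\end{lmm}
\begin{proof}
For a sheaf $F$ on $V$, applying $i_0^*$ to the counit $q^*q_*F\to F$ gives a morphism $q_*F\to i_0^*F$. It is an equivalence if $F$ is supported on the zero section. By homotopy invariance, it is also an equivalence for $F=\Lambda$. By the fiber sequence $i_{0*}i_0^!\Lambda\to\Lambda\to j_{0*}\Lambda$, it is an equivalence for $F=j_{0*}\Lambda$.

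Applying $s^*$ to the same counit gives a morphism of commutative algebras $\pi_*\Lambda\to s^*j_{0*}\Lambda$. Since $si=i_0i$, it is an equivalence over $X_0$. Its composite with $s^*j_{0*}\Lambda\to j_*\Lambda$ is determined by its restriction to $U$. That restriction is the pullback along $s_U$ of the counit $\pi^*\pi_*\Lambda\to\Lambda$, so the composite is $s_U^*$.
\end{proof}

\section{The comparison theorem}\label{comparison}

\subsection{Tensoring with the simple modules}

Through $c$, the realization of any $\Wc_X$-module is a left module over $W\otimes_k\Lambda$. The class of an object of $\Wc$ acts by the realization of the corresponding functor. For any left $W\otimes_k\Lambda$-module $M$, the tensor product $S_n\otimes_WM$ is an $A$-module, and \eqref{resolutions} gives
\begin{equation}\label{cones}
S_0\otimes_WM\simeq\cofib(e_1M\xrightarrow{a}e_0M),\qquad
S_1\otimes_WM\simeq\cofib(e_0M\xrightarrow{b}e_1M).
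\end{equation}

Put $N=\Rl(\Nc)$, $Q_0=\Rl(\Sing(X,s))$ and $Q_1=j_*\Lambda$. By Proposition \ref{algebras}, each $Q_n$ is an $A$-module. Lemma \ref{quotients} gives fiber sequences of $W\otimes_k\Lambda$-modules
\[
\Rl(\Nc_n)\to N\to Q_n ,
\]
in which the action on $Q_n$ is the restriction of the $A$-action along $\chi_n$. By adjunction we get $A$-linear morphisms
\[
\rho_n:S_n\otimes_WN\to Q_n .
\]

\begin{prop}\label{simples}
The morphisms $i^*\rho_0$ and $\rho_1$ are equivalences.
\end{prop}
\begin{proof}
Since $e_{1-n}Q_n=0$, formula \eqref{cones} shows that the unit $Q_n\to S_n\otimes_WQ_n$ is an equivalence. The counit $S_n\otimes_WQ_n\to Q_n$ is a retraction of it, so it is an equivalence too. Hence the fiber of $\rho_n$ is $S_n\otimes_W\Rl(\Nc_n)$. Using \eqref{cones} again, we find
\[
\fib(\rho_0)\simeq\cofib\bigl(\Lambda\to i_*\Lambda\bigr),\qquad
\fib(\rho_1)\simeq\cofib\bigl(\Rl(\Coh(X_0))\to\Rl(\Perf(X)_{X_0})\bigr).
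\]
The first arrow is restriction to $X_0$, by (R2), so it is inverted by $i^*$. The second is the direct image, which is an equivalence by Lemma \ref{devissage}.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
There is an equivalence of commutative algebras $i^*\Rl(\Sing(X,0))\simeq i^*s^*j_{0*}\Lambda$, and an equivalence of modules over this algebra
\[
i^*\Rl(\Sing(X,s))\simeq\Phimi(\Lambda)[-1].
\]
\end{thm}
\begin{proof}
By Proposition \ref{algebras} and Lemma \ref{contraction}, both algebras are $i^*A$.

Tensor \eqref{extension} with $N$ over $W$. Since $e_1N=\Rl(\Perf(X))=\Lambda$, the middle term becomes $(k/x)\otimes_k\Lambda=A$. Using $\rho_1$, we obtain a fiber sequence of $A$-modules
\[
S_0\otimes_WN\longrightarrow A\longrightarrow j_*\Lambda .
\]
The second arrow is $A$-linear and sends $1=[\Oc_X]$ to $[\Oc_U]=1$. It is therefore the structure morphism of the $A$-algebra $j_*\Lambda$, that is, $s_U^*:\pi_*\Lambda\to j_*\Lambda$.

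Now apply $i^*$. The second arrow becomes $sp$ by Lemma \ref{contraction}, and the first term becomes $i^*\Rl(\Sing(X,s))$ by Proposition \ref{simples}. Thus $i^*\Rl(\Sing(X,s))\simeq\fib(sp)=\Phimi(\Lambda)[-1]$ as $i^*A$-modules.
\end{proof}

\section{Some remarks on the hypothesis on the base}\label{base}

This section is not needed for Theorem \ref{main}. The base $T$ enters the argument only through Lemma \ref{discrete}, which makes $k$ and $W$ ordinary rings. Read literally, the conventions of \cite{pi} also allow $\ell$ to be invertible on $X$ but not on $T$, and a motivic variant is indicated there. In those settings the method gives the following statement.

\begin{prop-non}
Drop the assumption that $\ell$ is invertible on $T$, keeping it invertible on $X$. Alternatively, replace $\Rl$ by the integral motivic realization and $\Lambda$ by the motivic spectrum of $\HK$. Then Theorem \ref{main} holds, with an equivalence of associative algebras in place of an equivalence of commutative algebras.
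\end{prop-non}
\begin{proof}
Take $\kappa=\HK$. Then $k$ and $W$ are ring spectra, with the same bases as before. The algebras $k_0=\HK(\Sing(\Omega))$ and $k_1=\HK(\Perf(\Theta^\circ))$ are cofibers of $x$, so each is free of rank one over $\HK(\Z)$ on its unit. The proof of Proposition \ref{algebras} gives $k_0\otimes_k\Lambda\simeq\Rl(\Sing(X,0))$ and $k_1\otimes_k\Lambda\simeq\pi_*\Lambda$.

Let $S_n$ be $k_n$, regarded as a $(k_n,W)$-bimodule. As $S_ne_{1-n}=0$, the cofibers of $a$ and $b$ map to $S_0$ and $S_1$. These morphisms are equivalences, since both sides are free over $\HK(\Z)$ on the class of $e_n$. So \eqref{resolutions} still consists of fiber sequences.

Let $F$ be the fiber of $k_1\otimes_ke_1W\to S_1$. Then $Fe_1=0$ and $Fe_0=k_1b$, so $b$ induces an equivalence of right $W$-modules $S_0\simeq F$. The action of $k_1$ on $F$ gives a morphism of associative $k$-algebras
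\[
\theta:k_1\to\operatorname{End}_W(S_0)\simeq k_0 ,
\]
where the last equivalence follows from \eqref{resolutions}. It is an equivalence, because both sides are free over $\HK(\Z)$ on the unit. The fiber sequence $S_0\to k_1\otimes_ke_1W\to S_1$ of $(k_1,W)$-bimodules now replaces \eqref{extension}, and \S\ref{comparison} applies unchanged.
\end{proof}

Rationally, $k_0$ and $k_1$ are also equivalent as commutative $k$-algebras, since a null-homotopy of $x$ identifies each with $k\otimes_{\Q[x]}\Q$. Without Lemma \ref{discrete}, we do not claim that $\theta$ comes from such an equivalence.

\end{document}
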